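\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sst}{\mathcal{SS}}
\newcommand{\pslc}{\mathrm{PSL}(2,\C)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\sys}{sys}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Separable-stability for arbitrary representations]{Separable-stability for arbitrary representations of a compression body group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a nontrivial hyperbolizable compression body with no torus in its boundary, other than a boundary connect sum of two trivial $I$-bundles. Kim and Lee determined which discrete and faithful representations of $\pi_1(M)$ into $\pslc$ are separable-stable. We give a criterion valid for all representations: separable-stability holds exactly when only finitely many separable conjugacy classes have translation length below any given bound. The method also shows that primitive displacement implies primitive-stability in every rank. When $\pi_1(M)$ has at least three indecomposable factors, we prove that a representation is separable-stable if and only if it lies in a domain of discontinuity for $\out(\pi_1(M))$ and its separable lengths are bounded away from zero.
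\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact hyperbolizable $3$-manifold whose boundary is nonempty and contains no torus. The group $\out(\pi_1(M))$ acts on the $\pslc$-character variety $\X(M)$ of $\pi_1(M)$. A \emph{domain of discontinuity} is an invariant open set on which this action is properly discontinuous. The convex cocompact characters form such a domain, but there are often larger ones (see Canary \cite{CanS}).

For a handlebody, Minsky \cite{Min} found a larger domain, the set of primitive-stable characters. Lee \cite{Lee} carried this over to compression bodies, obtaining the domain $\Sst(M)$ of separable-stable characters. The discrete and faithful points of these domains were identified by Jeon-Kim-Ohshika-Lecuire \cite{JKOL} and by Kim-Lee \cite{KL}. The main theorem of \cite{KL} states that, if $M$ is not the boundary connect sum of two trivial $I$-bundles, a discrete and faithful representation is separable-stable exactly when all its parabolic curves and ending laminations are disc-busting. This criterion refers to the ends of the quotient manifold, so it does not apply to indiscrete or unfaithful representations. In this paper, we remove both hypotheses.

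From now on, $M$ is a nontrivial hyperbolizable compression body without toroidal boundary components. Its fundamental group is a free product of $n\geq 2$ groups, each a closed surface group or infinite cyclic; we say that $M$ has \emph{$n$ factors}. A nontrivial element is \emph{separable} if it belongs to a proper free factor. A representation $\rho$ is \emph{separable-stable} if its orbit map takes the axes of separable elements to uniform quasi-geodesics (see Section \ref{sec:ss}). Write $\ell_\rho(g)$ for the stable translation length of $\rho(g)$. We call $\rho$ \emph{separable-proper} if, for every $L$, only finitely many conjugacy classes of separable elements $g$ satisfy $\ell_\rho(g)\leq L$.

Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $M$ is not the boundary connect sum of two trivial $I$-bundles, and let $\rho:\pi_1(M)\to\pslc$ be any representation. Then $\rho$ is separable-stable if and only if it is separable-proper.
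\end{thm}

For the handlebody of genus two, this follows from the equivalence of primitive-stability with the $Q$-conditions of Bowditch \cite{Bow} and Tan-Wong-Zhang \cite{TWZ}, proved by Lee-Xu \cite{LX} and Series \cite{Ser}. That equivalence has been extended to other targets by Fl\'echelles \cite{Fle} and Schlich \cite{Sch1,Sch2}. All of these works concern the free group $F_2$ and use its special combinatorics. We treat the remaining cases by a folding argument that works in any Gromov hyperbolic space. Let $\|g\|$ denote stable word length.

\begin{thm}\label{thm:general}
Let $\Gamma\not\cong F_2$ be a torsion-free hyperbolic group which is a nontrivial free product. Let $X$ be a geodesic Gromov hyperbolic space. For $\rho:\Gamma\to\Isom(X)$, the following are equivalent.
\begin{enumerate}
\item $\rho$ is separable-stable.
\item There is $c>0$ such that $\ell_\rho(g)\geq c\|g\|$ for all separable $g$.
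\item $\rho$ is separable-proper, and its orbit map restricts to a quasi-isometric embedding of each proper free factor.
\end{enumerate}
If $\Gamma$ is free, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $\rho$ is primitive-stable.
\item There are $c,C>0$ such that $\ell_\rho(g)\geq c\|g\|-C$ for all primitive $g$.
\end{enumerate}
\end{thm}

No uniformity over the free factors is assumed in (3). Condition (5) is called \emph{primitive displacement}. Its equivalence with (4) is due to Schlich \cite{Sch1} in rank two, and is left open in higher rank by Remfort-Aurat \cite[Section 6.2]{RA}. The equivalence of (1) and (4) shows that the domains of Minsky and Lee coincide for a handlebody, a point left open in \cite{Lee}.

Minsky \cite{Min} asked whether his domain is the largest domain of discontinuity (see also Canary-Lee-Stover \cite{CLS}). Theorem \ref{thm:main} leads to a dynamical characterization of separable-stability. Let $\sys(\rho)$ be the infimum of $\ell_\rho$ over all separable elements.

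\begin{thm}\label{thm:dyn}
Suppose that $M$ has at least three factors. A representation $\rho:\pi_1(M)\to\pslc$ is separable-stable if and only if $[\rho]$ lies in a domain of discontinuity and $\sys(\rho)>0$.
\end{thm}

\begin{cor}\label{cor:dyn}
Suppose that $M$ has at least three factors.
\begin{enumerate}
\item A component of a domain of discontinuity that meets $\Sst(M)$ is contained in $\Sst(M)$. Hence no point of the frontier of $\Sst(M)$ lies in a domain of discontinuity.
\item A representation with discrete torsion-free image, faithful or not, lies in a domain of discontinuity if and only if it is separable-stable.
\end{enumerate}
\end{cor}

Part (1) is analogous to a theorem of Souto-Storm \cite{SS} on quasi-Fuchsian space. We have not been able to remove the condition $\sys(\rho)>0$ from Theorem \ref{thm:dyn}, so Minsky's question is not fully answered. What remains is to exclude a component of a domain of discontinuity on which $\sys$ vanishes identically.

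When $M$ has two factors and is not a handlebody, we determine the largest domain, and it is not $\Sst(M)$. Here $\pi_1(M)$ is $A*B$ or $A*\langle t\rangle$, where $A$ and $B$ are closed surface groups. In the second case put $B=tAt^{-1}$. In the first case, $\Sst(M)$ is defined using a wider class of separable elements, recalled in Section \ref{sec:two}.

\begin{thm}\label{thm:two}
In these two cases, let $\Omega\subset\X(M)$ consist of the characters whose restrictions to $A$ and $B$ are quasi-Fuchsian with disjoint limit sets. Then $\Omega$ is a domain of discontinuity, it contains every other one, and it is strictly larger than $\Sst(M)$.
\end{thm}

\section{Preliminaries}

\subsection{Free factors}\label{sec:ff}
Throughout, $\Gamma$ is a torsion-free hyperbolic group with Grushko decomposition $\Gamma=G_1*\cdots*G_n$, where $n\geq2$. The groups $G_1,\dots,G_p$ are one-ended and the others are infinite cyclic. Free factors of $\Gamma$ are malnormal, quasi-convex retracts, and the non-cyclic ones have trivial centralizer. If $\Gamma\not\cong F_2$, there is a non-cyclic proper free factor. If $n\geq3$, every proper free factor lies in a non-cyclic one.

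A generating set $\Sigma$ is \emph{split} if it is a union of finite symmetric generating sets of the factors in some Grushko decomposition, with each cyclic factor $\langle t\rangle$ contributing $\{t^{\pm1}\}$. Unless $n=p=2$, every nontrivial element of $\Sigma\cup\Sigma^2$ is then separable. This is clear for $n\geq 3$. In $G_1*\langle t\rangle$, the elements $gt^{\pm1}$ and $t^{\pm1}g$ with $g\in G_1$ generate cyclic free factors.

Let $H$ be a free factor of $\Gamma$, possibly $\Gamma$ itself. Consider a decomposition
$$H=A_1*\cdots*A_s*F,$$
where $s\geq0$, the $A_i$ are nontrivial, and $F$ is free of rank $r\geq0$. The set $\F$ of all $H$-conjugates of the $A_i$ is a \emph{free factor system} of $H$, and its elements are its \emph{members}. Its \emph{complexity} is $s+2r\leq 2n$. It is \emph{proper} if $H\notin\F$. The one-ended Grushko factors of $H$ form a system $\F_0(H)$. An \emph{extension} of $\F$ is obtained from any decomposition representing $\F$ in one of three ways:
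\begin{enumerate}[(a)]
\item add $\langle t\rangle$ to the list of the $A_i$, where $t$ belongs to a basis of $F$;
\item replace $A_1$ by $A_1*\langle t\rangle$, where $t$ belongs to a basis of $F$;
\item replace $A_1$ and $A_2$ by $A_1*A_2$.
\end{enumerate}
Each of these lowers the complexity.

We will also use Serre's lemma \cite{Serre}: if a group generated by a finite set $S$ acts on a tree without a global fixed point, then some element of $S\cup S^2$ has an axis.

\subsection{Separable-stable representations}\label{sec:ss}
A \emph{$K$-quasi-geodesic} is a $K$-Lipschitz path $P$ such that $d(P(s),P(t))\geq|s-t|/K-K$ for all $s,t$. Fix a finite symmetric generating set $S$ of $\Gamma$, with Cayley graph $C_S(\Gamma)$, and a point $o\in X$. Given $\rho:\Gamma\to\Isom(X)$, we abbreviate $\rho(g)x$ to $gx$. The orbit map $g\mapsto go$ extends equivariantly to $\tau:C_S(\Gamma)\to X$, sending edges to geodesic segments.

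\begin{dfn}[Lee \cite{Lee}]
The representation $\rho$ is \emph{separable-stable} if there is $K$ such that $\tau(l)$ is a $K$-quasi-geodesic whenever $l$ is a geodesic of $C_S(\Gamma)$ joining the two fixed points at infinity of a separable element.
\end{dfn}

For a free group, \emph{primitive-stability} is the same condition for the elements that belong to a basis. We have $\ell_\rho(g)=\lim d(o,g^mo)/m$, and $\|g\|$ is the same limit in $C_S(\Gamma)$. Since $\Gamma$ is hyperbolic, only finitely many conjugacy classes have $\|g\|$ below a given bound. In particular, $\|g\|$ is bounded away from zero for $g\neq1$.

\subsection{Hyperbolic spaces}
Write $(x|y)_w$ for the Gromov product. Fix $\delta\geq1$ such that $(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-\delta$, and such that points of a geodesic triangle with the same image in the comparison tripod are $\delta$-close. We use the Morse lemma and the local-to-global principle for quasi-geodesics freely (see \cite{CDP}). The identity $(y'|q')_q+(y'|q)_{q'}=d(q,q')$ gives
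\begin{equation}\label{eq:four}
d(q,q')>(y|q')_q+(y'|q)_{q'}+\delta\quad\Longrightarrow\quad (y|y')_q\leq (y|q')_q+\delta .
\end{equation}

\begin{thm}[Breuillard-Fujiwara \cite{BF}]\label{thm:BF}
Let $\Sigma$ be a finite set of isometries of a geodesic $\delta$-hyperbolic space. If every element of $\Sigma\cup\Sigma^2$ has stable translation length at most $L$, then some point is moved at most $L+C(\delta)$ by every element of $\Sigma$.
\end{thm}

The next two lemmas are standard, and we include the short proofs.

\begin{lem}\label{lem:disp}
Let $Q\subset X$ be nonempty, $\kappa$-quasi-convex, and invariant under an isometry $a$ of stable translation length at least $1/\kappa$. Then $d(x,Q)\leq\kappa'(d(x,ax)+1)$ for all $x$, where $\kappa'\geq1$ depends only on $\kappa$ and $\delta$.
\end{lem}

\begin{proof}
Choose $q\in Q$ with $d(x,q)\leq d(x,Q)+1$. Then $(x|q')_q\leq c=\kappa+\delta+1$ for all $q'\in Q$. Fix an integer $m>\kappa(2c+\delta)$. Applying \eqref{eq:four} with $q'=a^mq$ gives $(x|a^mx)_q\leq c+\delta$. Hence $m\,d(x,ax)\geq d(x,a^mx)\geq d(x,Q)-c-\delta$.
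\end{proof}

A sequence $(x_i)_{i\in\mathbb Z}$ is \emph{straight} if $d(x_i,x_{i+1})\geq100\delta$ and $(x_{i-1}|x_{i+1})_{x_i}\leq2\delta$ for all $i$.

\begin{lem}\label{lem:concat}
If $(x_i)$ is straight and $P_i$ is a $K$-quasi-geodesic from $x_i$ to $x_{i+1}$, then the concatenation of the $P_i$ is a $K'(K,\delta)$-quasi-geodesic.
\end{lem}

\begin{proof}
Let $y\in[x_i,x_{i+1}]$ and $z\in[x_j,x_{j+1}]$ with $i<j$, and denote the sequence $y,x_{i+1},\dots,x_j,z$ by $y_0,\dots,y_m$. Induction using \eqref{eq:four} gives $(y_0|y_{k+1})_{y_k}\leq3\delta$ for $0<k<m$. Therefore
$$d(y,z)\geq\sum d(y_k,y_{k+1})-6\delta(m-1)\geq\tfrac12\sum d(y_k,y_{k+1})-6\delta .$$
The lemma follows, since each $P_k$ is uniformly close to $[x_k,x_{k+1}]$ and has parameter length bounded by a uniform multiple of $d(x_k,x_{k+1})$.
\end{proof}

\section{Networks and gates}\label{sec:net}

In this section, we study equivariant trees in $X$ of nearly minimal length. Shortening such trees is the method of Kapovich-Weidmann \cite{KW} and of Souto's work on carrier graphs \cite{Sou}, and the three lemmas below are versions of their arguments. To keep track of one given element during the shortening, we add a constraint, which we call a gate. It plays a role similar to that of a train track carrying a lamination in Bonahon \cite{Bon}.

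Let $H$ be a non-cyclic free factor of $\Gamma$, possibly $\Gamma$, and let $\F$ be a proper free factor system of $H$. Suppose that $\ell_\rho\geq1/\kappa$ on the nontrivial elements of its members. A family of \emph{$\kappa$-hulls} assigns to each $A\in\F$ a nonempty $\kappa$-quasi-convex set $Q_A\subset X$, with $Q_{hAh^{-1}}=hQ_A$ for $h\in H$. An extension of $\F$ is an \emph{$R$-extension} if it can be written as in Section \ref{sec:ff} with
$$\text{(a) } \ell_\rho(t)\leq R,\qquad \text{(b) } d(Q_{A_1},tQ_{A_1})\leq R,\qquad\text{or (c) } d(Q_{A_1},Q_{A_2})\leq R,$$
according to its type.

\begin{dfn}
An \emph{$\F$-network} consists of the following $H$-equivariant data.
\begin{itemize}
\item A simplicial $H$-tree $T$ without inversions, with finitely many orbits of edges and trivial edge stabilizers, whose nontrivial vertex stabilizers are the members of $\F$.
\item For each vertex $v$, a set $Q_v\subset X$. It is $Q_A$ if $v$ has stabilizer $A\in\F$, and a single point otherwise.
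\item For each edge $e=[v,v']$, a geodesic segment $f(e)$ from a point of $Q_v$ to a point of $Q_{v'}$.
\end{itemize}
\end{dfn}

Write $|e|$ for the length of $f(e)$. The \emph{length} of the network is the sum of $|e|$ over the orbits of edges. The \emph{trace} of a reduced edge path is obtained from its segments $f(e)$ by joining each one to the next by a geodesic; it is parametrized by arclength. A \emph{turn} is a pair of distinct edges $e,e'$ leaving the same vertex $v$. If $f(e)=[q,y]$ and $f(e')=[q',y']$ with $q,q'\in Q_v$, its \emph{defect} is
\begin{equation}\label{eq:defect}
|e|+d(q,q')+|e'|-d(y,y')=2(y|y')_q+2(y'|q)_{q'} .
\end{equation}

\begin{dfn}
A network is \emph{gated} if it has a distinguished orbit of vertices of valence two with trivial stabilizers, the \emph{gates}, such that $H$ preserves no component of their complement. Let $\bar T$ be the tree whose vertices are these components and whose edges are the gates. The network is \emph{adapted} to $g\in H$ if either $g$ fixes a vertex of $\bar T$, or the points $Q_w$, for the successive gates $w$ on the axis of $g$, form a straight sequence.
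\end{dfn}

An edge is \emph{ordinary} if it is not incident to a gate. In a network without gates, every edge is ordinary. We use two \emph{moves}, performed equivariantly at a vertex $v$ which is not a gate.
\begin{enumerate}[(M1)]
\item For an edge $e$ at $v$, replace the endpoint of $f(e)$ in $Q_v$ by another point of $Q_v$.
\item Given a turn $e,e'$ at $v$, subdivide $e$ at $u$ and $e'$ at $u'$, so that $[v,u]$ and $[v,u']$ are edges in different orbits. Slide the first across the second; that is, replace $[v,u]$ by an edge $[u',u]$.
\end{enumerate}

We can also \emph{tidy} a network, by repeatedly deleting leaves and erasing vertices of valence two other than gates. This does not increase the length. Afterwards $T$ is minimal, so every edge lies on an axis. The quotient graph has first Betti number $r$ and at most $s+1$ vertices of valence less than three, so its number of edges is bounded in terms of $n$.

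The moves, tidying, and collapsing ordinary edges change neither $\bar T$ nor the positions $Q_w$ of the gates. They therefore preserve the property of being adapted to $g$.

\begin{lem}\label{lem:turn}
If no move shortens a network by more than $C$, then every turn at a vertex other than a gate has defect at most $D=D(C,\kappa,\delta)$.
\end{lem}

\begin{proof}
We use the notation of \eqref{eq:defect}. Let $y(s)$ and $y'(s)$ be the points of $f(e)$ and $f(e')$ at distance $s$ from $q$ and $q'$. By (M1), $d(y,Q_v)\geq|e|-C$, so
\begin{equation}\label{eq:away}
d(y(s),Q_v)\geq s-C .
\end{equation}
For $s=(y|q')_q$, the point $y(s)$ is within $\delta+\kappa$ of $Q_v$. Hence $(y|q')_q\leq C_1=C+\delta+\kappa$, and likewise $(y'|q)_{q'}\leq C_1$. It remains to bound $(y|y')_q$. If $d(q,q')>b=2C_1+\delta$, then \eqref{eq:four} does so.

Suppose that $d(q,q')\leq b$. Put $s=C+\kappa'(b+2\delta+1)+1$, with $\kappa'$ from Lemma \ref{lem:disp}, and assume that $(y|y')_q>2s+b$. Then both edges are longer than $2s$. Comparing each of them with $[q,y']$ gives
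$$d(y(s),y'(s))\leq b+2\delta .$$
If $e'=ae$ for some $a$ fixing $v$, then $a\neq1$ and $y'(s)=ay(s)$. Lemma \ref{lem:disp} then contradicts \eqref{eq:away}. Otherwise, the initial subsegments of length $s$ of $e$ and $e'$ lie in different orbits, since $2s<|e|$. Then (M2) shortens the network by at least $s-b-2\delta>C$, a contradiction. So $(y|y')_q\leq2s+b$.
\end{proof}

\begin{lem}\label{lem:trace}
There are $E_0$ and $K$, depending only on $D$ and $\delta$, with the following property. Suppose that a reduced edge path has all turns of defect at most $D$, and that all its edges, except possibly the first and last, have length at least $E_0$. Then its trace is a $K$-quasi-geodesic.

In particular, if all turns of a network have defect at most $D$ and all edges have length at least $E\geq E_0$, then $\ell_\rho(h)\geq E/K$ for every $h$ with an axis in $T$.
\end{lem}

\begin{proof}
A subpath of the trace of length less than $E_0$ lies in the trace of at most two consecutive edges. Its length therefore exceeds the distance between its endpoints by at most $D$. The first claim is now the local-to-global principle, and the second follows by applying it to the axis of $h$.
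\end{proof}

In the next lemma, the factor $H$ and the system may vary with $k$.

\begin{lem}\label{lem:collapse}
Let $N_k$ be $\F_k$-networks, gated or not, with a bounded number of orbits of edges. After passing to a subsequence, one of the following holds.
\begin{enumerate}
\item For some $R$ and every $k$, collapsing some ordinary edges of $N_k$ gives a tree whose nontrivial vertex stabilizers form an $R$-extension of $\F_k$.
\item Collapsing some ordinary edges, and moving the endpoints of the remaining segments a bounded distance while keeping the gates fixed, gives $\F_k$-networks in which the length of every ordinary edge tends to infinity.
\end{enumerate}
In case (2), the total length increases by a bounded amount.
\end{lem}

\begin{proof}
If the lengths of all ordinary edges tend to infinity, then (2) holds. Otherwise, pass to a subsequence with ordinary edges $e_k$ of bounded length. Suppose that, along a subsequence, $e_k$ projects to a loop or both its endpoints have nontrivial stabilizer. Then collapsing its orbit gives (1).

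In the remaining case, $e_k=[v,v']$, where $v$ has trivial stabilizer and is not in the orbit of $v'$. Collapse the orbit of $e_k$, and reattach the other segments at $v$ to the endpoint of $f(e_k)$ in $Q_{v'}$. This gives an $\F_k$-network with fewer orbits of edges, and we repeat the argument.
\end{proof}

\section{Sufficient condition}

In this section, we prove that (3) implies (1) in Theorem \ref{thm:general}.

\begin{prop}\label{prop:suff}
Suppose that $\Gamma\not\cong F_2$, that $\rho:\Gamma\to\Isom(X)$ is separable-proper, and that the orbit map quasi-isometrically embeds each proper free factor. Then $\rho$ is separable-stable.
\end{prop}

We keep these hypotheses for the whole section. For each proper free factor system of $\Gamma$, fix representatives $A_1,\dots,A_s$ of its members and split generating sets $\Sigma_i$ of the $A_i$. The orbits $Q_{\gamma A_i\gamma^{-1}}=\gamma A_io$ are $\kappa$-hulls, for some $\kappa$ depending on the system.

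\begin{lem}\label{lem:finite}
\begin{enumerate}
\item Given $R$, there are, up to conjugacy, only finitely many finite sets $\Sigma\subset\Gamma$ such that every element of $\Sigma$ moves $o$ at most $R$ and every nontrivial element of $\Sigma\cup\Sigma^2$ is separable.
\item Given $R$, a proper system has only finitely many proper $R$-extensions.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the elements of $\Sigma\cup\Sigma^2$ lie in finitely many conjugacy classes determined by $R$, so their stable word lengths are bounded. By Theorem \ref{thm:BF}, applied to $C_S(\Gamma)$, some conjugate of $\Sigma$ lies in a ball of bounded radius.

For (2), there are finitely many extensions of type (a), because $\rho$ is separable-proper. In types (b) and (c), the new member is conjugate to $A_i*\langle t\rangle$ or to $A_i*tA_jt^{-1}$. Multiplying $t$ on both sides by elements of the old members, we can arrange that $d(o,to)\leq R+1$. Now apply (1) to $\Sigma_i\cup\{t^{\pm1}\}$ or to $\Sigma_i\cup t\Sigma_jt^{-1}$.
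\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suff}]
Suppose not. Then there are separable elements $g_k$, and geodesics $l_k$ joining their fixed points, such that $\tau(l_k)$ is not a $k$-quasi-geodesic. Below, ``bounded'' and ``uniform'' mean independently of $k$.

\smallskip
\emph{Step 1: choosing the networks.}
Call a proper system $\F$ \emph{admissible} if, for infinitely many $k$, there is a gated $\F$-network adapted to $g_k$. The system $\F_0(\Gamma)$ is admissible. Indeed, write $\Gamma=A*B$ with $g_k\in A$ and $B\neq1$. Join graphs of groups for $\F_0(A)$ and $\F_0(B)$ by an edge, and put the gate in the middle of this edge. Then $g_k$ fixes a vertex of $\bar T$.

Fix an admissible system $\F$ of least complexity, and pass to the corresponding subsequence. A geodesic joining the fixed points of an element of $A_i$ stays uniformly close to $A_i$, so it maps to a uniform quasi-geodesic. Hence, for large $k$, the element $g_k$ lies in no member of $\F$, and it has an axis in every $\F$-network. This already rules out the case $n=p=2$.

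Let $m_k$ be the infimum of the lengths of gated $\F$-networks adapted to $g_k$. Choose such networks $N_k$, tidy and of length at most $m_k+1$.

Case (1) of Lemma \ref{lem:collapse} cannot occur for any sequence of gated $\F$-networks adapted to the $g_k$. If it did, the extensions obtained would be proper, since the gates survive the collapse. By Lemma \ref{lem:finite}, infinitely many of them would equal a single system $\F'$. Keeping the gates in place and choosing the other data arbitrarily would give $\F'$-networks adapted to these $g_k$. This contradicts the choice of $\F$.

By case (2), we may therefore assume that the ordinary edges of $N_k$ have lengths tending to infinity, and that $N_k$ has length at most $m_k+C$ for a constant $C$. The trees are still minimal.

\smallskip
\emph{Step 2: the trace $P_k$ of the axis of $g_k$ is a uniform quasi-geodesic.}
Moves preserve adaptedness, so no move shortens $N_k$ by more than $C$. By Lemma \ref{lem:turn}, the turns away from the gates have bounded defect. If the axis meets no gate, Lemma \ref{lem:trace} gives the claim for large $k$. Otherwise, Lemma \ref{lem:trace} applies to each piece of the axis between consecutive gates. The gates form a straight sequence, so the claim follows from Lemma \ref{lem:concat}.

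\smallskip
\emph{Step 3: the edges of $N_k$ have bounded length.}
Suppose that $|e_k|\to\infty$ along a subsequence, for some edges $e_k$ of $N_k$. Subdivide $e_k$ at its midpoint, and declare the orbit of this midpoint to be the gates, in place of the old ones. We claim that, for large $k$, the network is still adapted to $g_k$.

There is nothing to check if the axis of $g_k$ misses the new gates. Otherwise, let $(x_i)$ be their successive positions along $P_k$. By Step 2, $d(x_i,x_{i+1})\to\infty$ uniformly in $i$. By the Morse lemma, $[x_{i-1},x_{i+1}]$ passes within a bounded distance of both ends of the translate of $f(e_k)$ with midpoint $x_i$. Geodesic quadrilaterals are $2\delta$-slim, so once $|e_k|$ is large, $[x_{i-1},x_{i+1}]$ passes within $2\delta$ of $x_i$. Thus $(x_i)$ is straight, which proves the claim.

Apply Lemma \ref{lem:collapse} to the newly gated networks. By Step 1, case (2) holds, and we obtain adapted networks whose lengths exceed $m_k$ by a bounded amount. All their edges, including those at the gates, have lengths tending to infinity. The turns away from the gates have bounded defect by Lemma \ref{lem:turn}. The turn at a gate had defect zero before the endpoints were moved, so it too has bounded defect. By Serre's lemma and Lemma \ref{lem:trace}, the maximum of $\ell_\rho$ on the fixed finite set $S\cup S^2$ is arbitrarily large. This is absurd.

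\smallskip
\emph{Step 4: returning to the Cayley graph.}
By Steps 1 and 3, $N_k$ has no ordinary edge for large $k$. After passing to a subsequence, we have either
$$\Gamma=A_1*t_kA_2t_k^{-1}\qquad\text{or}\qquad\Gamma=A_1*\langle t_k\rangle ,$$
where the two segments at some gate $w_k$ have bounded length and end at $o$ and $t_ko$. Let $\Sigma^{(k)}$ be the split generating set $\Sigma_1\cup t_k\Sigma_2t_k^{-1}$ or $\Sigma_1\cup\{t_k^{\pm1}\}$, respectively. Its elements move $o$ a bounded distance.

Let $h_iw_k$ be the successive gates on the axis of $g_k$. In the first case, $h_i^{-1}h_{i+1}$ has the form $a$ with $a\in A_1$, or $t_kat_k^{-1}$ with $a\in A_2$. In the second case, it has the form $t_k^{\epsilon}at_k^{-\epsilon'}$ with $a\in A_1$ and $\epsilon,\epsilon'\in\{0,1\}$. Spelling each $a$ geodesically, we obtain a $g_k$-periodic edge path $(u_j)$ in the Cayley graph of $\Sigma^{(k)}$ that passes through the $h_i$.

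Its piece from $h_i$ to $h_{i+1}$ maps to a uniform quasi-geodesic, since the fixed groups $A_1,A_2$ are quasi-isometrically embedded. The points $h_io$ are uniformly close to the straight sequence of gates. By Lemma \ref{lem:concat}, the points $u_jo$ trace a uniform quasi-geodesic.

By Lemma \ref{lem:finite}(1), after passing to a subsequence there are $\gamma_k\in\Gamma$ such that $\Sigma=\gamma_k\Sigma^{(k)}\gamma_k^{-1}$ is independent of $k$. We claim that $d(o,\gamma_ko)$ is bounded. Fix a non-cyclic proper free factor $A$. The generating set $\Sigma$ moves $\gamma_ko$ a bounded distance, so a fixed finite generating set of $A$ does too. By Lemma \ref{lem:disp}, $\gamma_ko$ is a bounded distance from $a_ko$ for some $a_k\in A$. Since $A$ is quasi-isometrically embedded, $a_k^{-1}$ conjugates the generators of $A$ into a fixed finite set. As $A$ has trivial center, there are only finitely many such $a_k$. This proves the claim.

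Now $(u_j\gamma_k^{-1})_j$ is a $g_k$-periodic path whose steps lie in the fixed set $\Sigma$, and its orbit in $X$ is a uniform quasi-geodesic. Since $\tau$ is Lipschitz, this path is a uniform quasi-geodesic in $C_S(\Gamma)$. It has the same endpoints as $l_k$, so it is uniformly close to $l_k$. Hence $\tau(l_k)$ is a uniform quasi-geodesic, a contradiction.
\end{proof}

\section{Necessary condition and the length criteria}

In this section, we prove the remaining implications of Theorems \ref{thm:general} and \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $l$ join the fixed points of $g$, and suppose that $\tau(l)$ is a $K$-quasi-geodesic. The $\langle g\rangle$-orbit of a point of $l$ stays a bounded distance from $l$, so $\ell_\rho(g)\geq\|g\|/K$. Hence (1) implies (2), and (4) implies (5).

If (2) holds, then $\rho$ is separable-proper. Delzant-Guichard-Labourie-Mozes \cite{DGLM} proved that an isometric action of a hyperbolic group has quasi-isometrically embedded orbits if its translation lengths grow at least linearly in those of the Cayley graph. Applying this to each proper free factor gives (3). By Proposition \ref{prop:suff}, (3) implies (1).

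Finally, let $\Gamma$ be free. Clearly (1) implies (4), so it remains to deduce (2) from (5). Let $\Gamma=A*B$ with $1\neq a\in A$, and let $t$ belong to a basis of $B$. The elements $a^mt$ are primitive. Since $t\,\partial A\cap\partial A=\emptyset$, the cancellation in the cyclic word $a^mt$ is bounded independently of $m$. Thus $\|a^mt\|=m\|a\|+O(1)$. By (5),
$$d(o,a^mo)+d(o,to)\geq\ell_\rho(a^mt)\geq cm\|a\|-O(1).$$
Dividing by $m$ and letting $m\to\infty$ gives $\ell_\rho(a)\geq c\|a\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The argument above shows that a separable-stable representation is separable-proper. Conversely, let $\rho$ be separable-proper. Every separable element is loxodromic, since otherwise its powers would give infinitely many classes of length zero.

Suppose that $\Gamma=\pi_1(M)$ is $F_2$. All primitive elements are loxodromic, and only finitely many primitive classes have trace of modulus at most two. These are the $Q$-conditions, so $\rho$ is primitive-stable by \cite{LX,Ser}. The separable elements of $F_2$ are the powers of primitive ones, so $\rho$ is separable-stable.

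In the other cases, it suffices by Theorem \ref{thm:general} to show that $\rho|_A$ is convex cocompact for every proper free factor $A$. Since $A$ is a retract, only finitely many conjugacy classes of $A$ have length below any bound. In particular, the lengths of its nontrivial elements are bounded away from zero, so $\rho|_A$ is discrete and faithful.

The manifold $\HH^3/\rho(A)$ is tame (Agol \cite{Ago}, Calegari-Gabai \cite{CG}). By Canary \cite{Can}, its injectivity radius is therefore bounded above on the convex core. Each point of the core thus lies on an essential loop of bounded length, and so lies within a bounded distance of one of finitely many closed geodesics. Hence the core is compact.
\end{proof}

Primitive elements alone do not suffice in Theorem \ref{thm:main} once the rank is at least three. Take a Klein combination of a once-punctured torus group with a Schottky group. It is geometrically finite, and its parabolic elements are conjugate to powers of a commutator. So its primitive elements are loxodromic, with finitely many classes below any length. It is not primitive-stable, because a separable element is parabolic.

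\section{Domains of discontinuity}

In this section, we prove Theorem \ref{thm:dyn}. The idea is that each separable class of bounded length produces an automorphism carrying $[\rho]$ into a fixed set of finite volume. In a domain of discontinuity, almost every orbit visits such a set only finitely often.

Throughout, $\Gamma=\pi_1(M)\not\cong F_2$, $X=\HH^3$, and $U\subset\X(M)$ is a domain of discontinuity. When $\rho|_A$ is convex cocompact, $\Lambda_A$ denotes its limit set, $Q_A$ the convex hull of $\Lambda_A$, and $\partial Q_A$ the frontier of $Q_A$ in $\HH^3$.

\subsection{Lengths in a domain of discontinuity}
For free groups, the first lemma is due to Minsky \cite{Min}.

\begin{lem}\label{lem:cc}
If $[\rho]\in U$ and $A$ is a non-cyclic proper free factor, then $\rho|_A$ is convex cocompact. If $n\geq3$, this holds for every proper free factor.
\end{lem}

\begin{proof}
Write $\Gamma=A*B$. For $a\in A$, let $\phi_a$ be the identity on $A$ and conjugation by $a$ on $B$. These automorphisms are distinct in $\out(\Gamma)$. If $\rho|_A$ were not discrete and faithful, there would be distinct $a_k\in A$ with $\rho(a_k)\to1$. Then $[\rho\phi_{a_k}]\to[\rho]$, contradicting proper discontinuity.

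Restriction to $A$ is an open map, so $\rho|_A$ is an interior point of the set of discrete and faithful representations of $A$. By Sullivan \cite{Sul}, such points are convex cocompact. The last claim follows from Section \ref{sec:ff}.
\end{proof}

\begin{lem}\label{lem:harnack}
Let $n\geq3$, and let $[\rho]$ and $[\rho']$ lie in the same component of $U$. There is $C$ such that $\ell_\rho(g)/C\leq\ell_{\rho'}(g)\leq C\ell_\rho(g)$ for all separable $g$.
\end{lem}

\begin{proof}
A component of $U$ is a connected complex analytic space, so the two points are joined by a finite chain of holomorphic discs in $U$. By Lemma \ref{lem:cc}, $g$ is loxodromic on each disc. There its squared trace is $\lambda+\lambda^{-1}+2$, where $\lambda$ is holomorphic and $|\lambda|>1$. Its length $\log|\lambda|$ is therefore a positive harmonic function. Harnack's inequality gives a constant independent of $g$.
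\end{proof}

\subsection{An invariant measure}\label{sec:measure}
Fix $[\rho_0]\in U$. For $I\subset\{1,\dots,n\}$, let $\Gamma_I$ be the free product of the $G_i$ with $i\in I$. Let $Z_I$ be the set of representations of $\Gamma_I$ whose restriction to each surface factor $G_i$ is conjugate to $\rho_0|_{G_i}$. Each of these conjugacy classes is a copy of $\pslc$. So $Z_I\cong\pslc^I$ carries a product of Haar measures, which is canonical because $\pslc$ is unimodular.

Conjugation acts freely and properly on the non-elementary representations in $Z_I$. Let $\bar Z_I$ be their quotient and $\mu$ the quotient measure. We omit $I$ when $\Gamma_I=\Gamma$, and we regard $\bar Z$ as a subset of $\X(M)$.

Fix finite generating sets of the $G_i$. Let $B_I(D)\subset\bar Z_I$ consist of the classes for which some point is moved at most $D$ by all the generators of $\Gamma_I$. Then $\mu(B_I(D))<\infty$. Indeed, the representations whose generators move $o$ at most $D+2$ form a compact subset of $Z_I$, which meets each orbit in $B_I(D)$ in a set of Haar measure bounded below.

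Let $\mathcal A<\out(\Gamma)$ consist of the classes that act on each surface factor by conjugation. This group preserves $\bar Z$, and it preserves $\mu$. To see the latter, recall the generators of $\aut(\Gamma)$ found by Fouxe-Rabinovitch (see Gilbert \cite{Gil}). They are the automorphisms of one factor, the permutations of isomorphic factors, the conjugations of one factor by an element of another, and the multiplications of a cyclic generator by an element of another factor. The first two kinds map each space of the form $Z$ to another such space, preserving Haar measure factor by factor. The last two translate one coordinate by a function of the others. So every automorphism maps each such space to another one preserving the measure.

\begin{lem}\label{lem:visit}
If $E\subset\bar Z$ has finite measure, then for almost every $[\rho]\in\bar Z\cap U$ there are only finitely many $\phi\in\mathcal A$ with $[\rho\phi]\in E$.
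\end{lem}

\begin{proof}
Let $W\subset\bar Z\cap U$ be compact. By proper discontinuity, there is $N$ such that no point lies in more than $N$ of the translates $W\phi$. Hence
$$\int_W\#\{\phi\in\mathcal A:[\rho\phi]\in E\}\,d\mu=\sum_{\phi}\mu(W\phi\cap E)\leq N\mu(E)<\infty .$$
Countably many such sets $W$ cover $\bar Z\cap U$.
\end{proof}

\begin{lem}\label{lem:disjoint}
Almost every $[\rho]\in\bar Z\cap U$ has the following property. Suppose that $A$ is non-cyclic, and that either $\Gamma=A*B$, or $\Gamma=A*\langle t\rangle$ and $B=tAt^{-1}$. If $\rho|_A$ and $\rho|_B$ are convex cocompact, then $\Lambda_A\cap\Lambda_B=\emptyset$.
\end{lem}

\begin{proof}
A ray to a common limit point stays a bounded distance from both orbits. So there are distinct $a_k\in A$, and $b_k\in B$, such that $c_k=a_k^{-1}b_k$ moves $o$ a bounded distance. Let $\phi_k$ be the identity on $A$. In the first case let it conjugate $B$ by $c_k$, and in the second let it send $t$ to $c_kt\in a_k^{-1}tA$. These automorphisms give distinct elements of $\mathcal A$, and all the classes $[\rho\phi_k]$ lie in one set $B(D)$ with $D\in\mathbb N$. By Lemma \ref{lem:visit}, this happens only on a null set.
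\end{proof}

Call $[\rho]\in\bar Z\cap U$ \emph{regular} if it has the property in Lemma \ref{lem:disjoint}, and no freely decomposable free factor $A_1*A_2$ preserves a round circle. Almost every point is regular. Indeed, for nontrivial $a_i\in A_i$, the squared trace of $a_1a_2$ is a non-constant holomorphic function on $Z$, and it is real when a circle is preserved.

\subsection{Towers}
Now let $n\geq3$, and let $[\rho]\in U$ have $\sys(\rho)>0$. By Lemma \ref{lem:cc}, the convex hulls $Q_A$ of the proper free factors are defined. They are $\kappa$-hulls for a single $\kappa$, and we use them to define $R$-extensions. An \emph{$R$-tower} is a sequence of free factor systems of $\Gamma$, starting at $\F_0(\Gamma)$ and ending at $\{\Gamma\}$, in which each term is an $R$-extension of the preceding one. It has at most $2n$ terms. Its \emph{members} are the members of its terms.

\begin{lem}\label{lem:tower}
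For every $L$ there is $R$ such that each separable $g$ with $\ell_\rho(g)\leq L$ lies in a member, other than $\Gamma$, of an $R$-tower.
\end{lem}

\begin{proof}
Increase $L$ so that $\ell_\rho\leq L$ on $S\cup S^2$. We claim that some $R$ has the following property. Let $\F$ be a system of a non-cyclic free factor $H$, possibly $\Gamma$. If some nontrivial $h\in H$ with $\ell_\rho(h)\leq L$ lies in no member of $\F$, then $\F$ has an $R$-extension.

If not, take counterexamples $(H_k,\F_k,h_k)$ for $R=k$. Choose tidy $\F_k$-networks without gates, whose lengths are within $1$ of the infimum. Case (1) of Lemma \ref{lem:collapse} is excluded, so case (2) holds. Lemmas \ref{lem:turn} and \ref{lem:trace} then give $\ell_\rho(h_k)\to\infty$, a contradiction.

Now let $H$ be a non-cyclic proper free factor containing $g$. Starting from $\F_0(H)$, apply the claim until $g$ lies in a member. Adding the surface factors of a complement of $H$ turns these systems into successive $R$-extensions of $\F_0(\Gamma)$. By Serre's lemma, the claim applies to every proper system of $\Gamma$. So we can continue until we reach $\{\Gamma\}$.
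\end{proof}

The convex cores of the members of a tower may have large volume. Their boundaries, however, are uniformly controlled.

\begin{lem}\label{lem:boundary}
For each $R\geq1$ there is $\beta=\beta(R,\rho_0)$ with the following property. Let $[\rho]\in\bar Z\cap U$ be regular with $\sys(\rho)\geq1/R$, and let $A\neq\Gamma$ be a member of an $R$-tower. Then $\partial Q_A$ is covered by the $A$-translates of $\beta$ unit balls.
\end{lem}

\begin{proof}
We induct on the number of Grushko factors of $A$. If there is one, then $Q_A/A$ is either a closed geodesic of length at most $R$ or the convex core of some $\rho_0(G_i)$. The claim is then clear.

Otherwise, $A$ is $A_1*A_2$ or $A_1*\langle t\rangle$, as in the definition of an $R$-extension. In the second case put $A_2=tA_1t^{-1}$. Let $\alpha$ be a segment of length at most $R+1$ from $Q_{A_1}$ to $Q_{A_2}$. The set
$$Y=A\cdot(Q_{A_1}\cup\alpha\cup Q_{A_2})\subset Q_A$$
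is path connected and accumulates at every point of $\Lambda_A$.

By regularity, $Q_A$ has nonempty interior. By a theorem of Thurston (see Epstein-Marden \cite{EM}), the path metric makes $\partial Q_A/A$ a closed, possibly disconnected, hyperbolic surface. Its area is $4\pi|\chi(A)|\leq4\pi|\chi(\Gamma)|$. So the points of this surface that lie on no essential loop shorter than $1/R$ are covered by boundedly many unit balls.

Let $x\in\partial Q_A$ project to one of the other points. The shortest essential loop through that point is simple. It is trivial in $A$, since $\sys(\rho)\geq1/R$. So it lifts to an essential Jordan curve $c\subset\partial Q_A$ through $x$, of length less than $1$. In the Klein model, $Q_A\cup\Lambda_A$ is a convex body, and $c$ separates two limit points on its boundary sphere.

The geodesic cone on $c$ from $x$ is a compact singular disc in $Q_A$. By linking numbers, it meets every path in the convex body between these two limit points. Hence it meets $Y$, and $d(x,Y)\leq1$. Since $x$ is not interior to any translate of $Q_{A_1}$ or $Q_{A_2}$, it lies within $1$ of $A\cdot(\partial Q_{A_1}\cup\alpha\cup\partial Q_{A_2})$. By induction, these points too are covered by boundedly many orbits of unit balls.
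\end{proof}

\begin{lem}\label{lem:volume}
For each $R\geq1$ there is a set $E(R)\subset\bar Z$ of finite measure with the following property. Let $[\rho]\in\bar Z\cap U$ be regular with $\sys(\rho)\geq1/R$. For every $R$-tower, there is $\psi\in\mathcal A$ such that $[\rho\psi]\in E(R)$ and each member of the tower is conjugate to some $\psi(\Gamma_J)$.
\end{lem}

\begin{proof}
A \emph{marking} of a free factor $A$ is an isomorphism $\psi:\Gamma_I\to A$ that agrees on each surface factor with conjugation by an element of $\Gamma$. By induction on $|I|$, we construct Borel sets $E_I\subset\bar Z_I$ of finite measure, for non-cyclic $\Gamma_I$, independent of $\rho$ and of the tower. They will have the following property. If a member $A$ can be marked by $\Gamma_I$, then it has a marking $\psi$ such that $[\rho\psi]\in E_I$ and every member contained in $A$ is conjugate to some $\psi(\Gamma_J)$. The lemma is the case $A=\Gamma$.

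If $|I|=1$, then $\bar Z_I$ is a point. Otherwise, write $A=A_1*A_2$, or $A=A_1*\langle t\rangle$ with $A_2=tA_1t^{-1}$, as before. The limit sets of $A_1$ and $A_2$ are disjoint, by convex cocompactness if $A\neq\Gamma$ and by regularity if $A=\Gamma$. We claim that
\begin{equation}\label{eq:contact}
d(x,x')\leq R\quad\text{for some } x\in\partial Q_{A_1},\ x'\in\partial Q_{A_2}.
\end{equation}
This is clear if the hulls are disjoint. If they meet, their intersection $K$ is compact and convex, so its frontier is connected. This frontier is the union of the two closed sets $K\cap\partial Q_{A_i}$. Both are nonempty, since neither hull contains the other. So they intersect, which proves \eqref{eq:contact}.

Suppose first that $A_1$ and $A_2$ are cyclic. Their generators have length at most $R$. By \eqref{eq:contact}, $A$ has a basis moving $x$ at most $3R$, consisting of a generator of $A_1$ and either a generator of $A_2$ or an element of $tA_1$. This gives a marking in $B_I(3R)$.

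In the remaining cases, we may assume that $A_1$ is non-cyclic. Take a marking $\psi_1:\Gamma_{I_1}\to A_1$ from the induction, with $I_1\subset I$. Fix Borel choices of representatives for the classes in each $\bar Z_J$. Conjugate $\rho$ so that $\sigma=\rho\psi_1$ is the chosen representative. By Lemma \ref{lem:boundary}, there are points $x_1(\sigma),\dots,x_\beta(\sigma)$ whose orbits come within distance less than $2$ of every point of $\partial Q_{A_1}$. We choose them in a Borel manner, as the first suitable tuple from a countable dense set. Let $V$ be the Haar measure of $\{h\in\pslc:d(o,ho)\leq3R+4\}$.

Suppose that $A=A_1*\langle t\rangle$, coming either from type (b), or from type (c) with $A_2=\langle t\rangle$. In type (b), replace $t$ by an element of $A_1tA_1$. In type (c), replace it by an $A_1$-conjugate. By \eqref{eq:contact}, this can be done so that
$$d(x_i(\sigma),t\,x_j(\sigma))\leq3R+4\quad\text{for some } i,j .$$
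For given $\sigma$, this confines $\rho(t)$ to a set of Haar measure at most $\beta^2V$. In the coordinates $([\sigma],\rho(t))$, the measure $\mu$ is a product. So the resulting markings lie in a set of measure at most $\beta^2V\mu(E_{I_1})$.

Finally, suppose that $A=A_1*A_2$ with both factors non-cyclic. Take $\psi_2:\Gamma_{I_2}\to A_2$ from the induction, where $I_2=I\setminus I_1$. Write $\rho\psi_2=h\sigma'h^{-1}$, with $\sigma'$ the chosen representative. Replacing $h$ by an element of $\sigma(\Gamma_{I_1})\,h\,\sigma'(\Gamma_{I_2})$ conjugates $\psi_2$ by an element of $A_1A_2$, so $\psi_1*\psi_2$ remains a marking of $A$. By \eqref{eq:contact}, we can arrange that $d(x_i(\sigma),h\,x_j(\sigma'))\leq R+4$ for some $i,j$. In the coordinates $([\sigma],[\sigma'],h)$, the measure is again a product. So these markings lie in a set of measure at most $\beta^2V\mu(E_{I_1})\mu(E_{I_2})$.

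Let $E_I$ be the union of these sets over the finitely many partitions of $I$. Every member properly contained in $A$ is conjugate into $A_1$ or $A_2$, so the condition on members is inherited.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
A separable-stable representation lies in the domain of discontinuity $\Sst(M)$ by Lee \cite{Lee}, and it has $\sys(\rho)>0$ by Theorem \ref{thm:general}.

Conversely, let $[\rho_0]\in U$ with $\sys(\rho_0)>0$, and let $U_0$ be its component in $U$. The set $\bar Z\cap U_0$ is nonempty and open in $\bar Z$. Choose in it a regular point $[\rho]$ that satisfies the conclusion of Lemma \ref{lem:visit} for all the sets $E(R)$ with $R\in\mathbb N$. By Lemma \ref{lem:harnack}, $\sys(\rho)>0$.

Given $L$, take an integer $R\geq1/\sys(\rho)$ as in Lemma \ref{lem:tower}. By Lemma \ref{lem:volume} and the choice of $\rho$, the members of all $R$-towers fall into finitely many conjugacy classes. So every separable element of length at most $L$ is conjugate into one of finitely many proper free factors. Each of these is convex cocompact, and so has only finitely many classes of length at most $L$. Thus $\rho$ is separable-proper. By Lemma \ref{lem:harnack}, so is $\rho_0$, and Theorem \ref{thm:main} applies.
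\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
Part (1) follows from Lemma \ref{lem:harnack} and Theorem \ref{thm:main}, since $\Sst(M)$ and the components of $U$ are open.

For (2), suppose that $[\rho]\in U$ and that $\rho(\Gamma)$ is discrete and torsion-free. By the Density Theorem (Namazi-Souto \cite{NS}, Ohshika \cite{Ohs}), the inclusion of $\rho(\Gamma)$ is a limit of discrete, faithful, geometrically finite representations $j_k$. For large $k$, the class $[j_k\rho]$ lies in the same component of $U$ as $[\rho]$. Its separable elements are loxodromic by Lemma \ref{lem:cc}. A geometrically finite manifold has a shortest closed geodesic, so $\sys(j_k\rho)>0$. By Theorem \ref{thm:dyn}, $j_k\rho$ is separable-stable, and by (1), so is $\rho$. The converse is Lee's theorem.
\end{proof}

\section{The case of two factors}\label{sec:two}

This section treats $\Gamma=A*B$, and $\Gamma=A*\langle t\rangle$ with $B=tAt^{-1}$, where $A$ and $B$ are closed surface groups. In the first case, Lee \cite{Lee} calls an element separable if it can be homotoped off an essential annulus in one of the two $I$-bundles. We need only two facts about this notion. It includes the products $ab$ with $a\in A$ simple and $b\in B$, and the resulting set $\Sst(M)$ is a domain of discontinuity.

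\begin{proof}[Proof of Theorem \ref{thm:two}]
Quasi-Fuchsian representations form an open set. On this set the limit sets vary continuously, and the orbit maps are quasi-isometric embeddings with locally uniform constants. So $\Omega$ is open. Each of the generators of $\aut(\Gamma)$ listed in Section \ref{sec:measure} carries the unordered pair $\{A,B\}$ to a conjugate pair. Hence $\Omega$ is invariant, and every outer class has a representative preserving $\{A,B\}$.

To prove proper discontinuity, take such representatives $\phi_k$. Suppose that $\rho_k\to\rho$ and $h_k(\rho_k\phi_k)h_k^{-1}\to\rho'$, where $[\rho],[\rho']\in\Omega$. The map $h_k$ carries the two limit sets of $\rho_k$ to those of $h_k(\rho_k\phi_k)h_k^{-1}$. Both pairs converge to pairs of disjoint Jordan curves. A divergent sequence in $\pslc$ subconverges to a constant away from one point, so it would shrink one of the two curves to a point. Therefore $(h_k)$ is bounded.

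It follows that $\rho_k(\phi_k(s))$ is bounded for each generator $s$ of $A$ or $B$. Since $\phi_k(s)\in A\cup B$, it takes only finitely many values. These values determine $\phi_k$, because $A$ has trivial centralizer. So $\Omega$ is a domain of discontinuity.

Next, let $[\rho_0]$ lie in a domain of discontinuity $U$. By Lemma \ref{lem:cc}, its restrictions to $A$ and $B$ are quasi-Fuchsian. Suppose that $\xi\in\Lambda_A\cap\Lambda_B$, and choose $\eta\in\Lambda_B\setminus\{\xi\}$. There is $h\in\pslc$, arbitrarily close to the identity, that sends $\xi$ and $\eta$ into different complementary components of $\Lambda_A$. Conjugate $\rho_0|_B$ by $h$; in the second case, do so by replacing $\rho_0(t)$ with $h\rho_0(t)$. This gives a point of $\bar Z\cap U$ with a whole neighborhood on which the two limit sets intersect. This contradicts Lemma \ref{lem:disjoint}. Hence $U\subset\Omega$.

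It remains to find a point of $\Omega$ with an elliptic separable element. For $A*\langle t\rangle$, let $\rho|_A$ be Fuchsian, and let $\rho(t)$ be an involution that moves its limit circle off itself.

For $A*B$, take Fuchsian representations in which simple elements $a\in A$ and $b\in B$ have the same length $l$. Place their invariant planes at distance $d>0$. Arrange that the axes of $a$ and $b$ pass through the feet of the common perpendicular, are coplanar, and point in opposite directions. The limit circles are disjoint, and
$$\tfrac12\,|\mathrm{tr}\,\rho(ab)|=\bigl|\cosh^2(l/2)-\sinh^2(l/2)\cosh d\bigr|<1$$
for small $d$. So $\rho(ab)$ is elliptic.
\end{proof}

\end{document}
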